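\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Isolated singularities of symplectic four-folds]{Isolated singularities of symplectic four-folds and equiangular lines}
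\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A normal surface whose minimal resolution is a $K3$ has at most $16$ singular points (Nikulin~\cite{nikulin}), and a Kummer quartic has exactly $16$. Which number replaces $16$ in dimension four?

Let $X$ be a normal projective $4$-fold with isolated singularities. A \emph{HK resolution} of $X$ is a birational morphism $M\to X$, where $M$ is a projective hyperk\"ahler manifold. By Namikawa~\cite{namikawa} a projective symplectic variety has a HK resolution as soon as it can be smoothed to a hyperk\"ahler manifold. We will determine the largest possible number of singular points of an $X$ which has a HK resolution. No hypothesis is made on the deformation type of $M$.

The best known examples are double EPW-sextics. Let $V$ be a $6$-dimensional vector space and let $A\subset\bw3V$ be Lagrangian for the wedge product. One sets
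\begin{align*}
\Theta_A&:=\{W\in\Gr(3,V)\mid \bw3W\subset A\},\\
Y_A[i]&:=\{[v]\in\PP(V)\mid \dim\bigl(A\cap (v\wedge\bw2V)\bigr)\ge i\}.
\end{align*}
Suppose that $\Theta_A$ is empty. O'Grady~\cite{ogepw,ogdouble} showed that $Y_A:=Y_A[1]$ is a sextic hypersurface with a natural symplectic double cover $X_A$. The singular points of $X_A$ correspond bijectively to the triple points of $Y_A$, which form the finite set $Y_A[3]$. For general $A$ this set is empty. To our knowledge it was not known how large it can be.

The following example will turn out to be extremal. Let $U$ be a vector space with basis $x,y,z$, let $V:=\Sym^2U$ and let $r:=i\sqrt{15}$. Consider the sextic form on $U$ given by
\begin{multline}\label{wiman}
\Phi(\alpha x+\beta y+\gamma z):=\alpha^6+30\alpha^4\beta\gamma-150\alpha^2\beta^2\gamma^2+100\beta^3\gamma^3\\
+15r(\alpha^2+2\beta\gamma)(\beta^4+\gamma^4).
\end{multline}
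This is a classical normal form of Wiman's sextic~\cite{wiman}. Let $m\colon\Sym^6U\to\CC$ be the linear map such that $m(u^6)=\Phi(u)$. The catalecticant of $\Phi$ is the map $\cat\colon\Sym^3U\to\Sym^3U^{\vee}$ defined by $\la\cat(g),g'\ra=m(gg')$. There are $\SL(U)$-equivariant linear maps $j\colon\Sym^3U\to\bw3V$ and $k\colon\Sym^3U^{\vee}\to\bw3V$ such that
\begin{equation}\label{jk}
j(u^3)=ux\wedge uy\wedge uz,\qquad
k(\xi^3)=u_1^2\wedge u_1u_2\wedge u_2^2\quad\text{if }\xi=\det(u_1,u_2,\cdot\,).
\end{equation}
We set
\begin{equation}\label{azero}
w(g):=k(\cat(g))-40\,j(g),\qquad A_0:=\{w(g)\mid g\in\Sym^3U\}.
\end{equation}

\begin{thm}\label{thm:main}
Let $X$ be a normal projective $4$-fold with isolated singularities which has a HK resolution $M\to X$. Then $X$ has at most $90$ singular points. If it has more than $64$ then $b_2(M)=23$, and if it has more than $72$ then $\rho(M)=21$ and $\rho(X)=1$. The bound is attained: $A_0$ is Lagrangian, $\Theta_{A_0}$ is empty, and $X_{A_0}$ has a HK resolution and exactly $90$ singular points.
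\end{thm}

\begin{crl}\label{crl:epw}
The maximum number of triple points of an EPW-sextic $Y_A$ with $\Theta_A=\emptyset$ is $90$.
\end{crl}

The fiber of $M\to X$ over a singular point is a plane, i.e.~a submanifold isomorphic to $\PP^2$. Our argument also applies to planes which cannot be contracted simultaneously.

\begin{thm}\label{thm:planes}
Let $M$ be a hyperk\"ahler $4$-fold, not necessarily projective, which contains $n$ pairwise disjoint planes. Then
\begin{equation}\label{euler}
n\le\frac{8}{45}\bigl(216+\chi(M)\bigr).
\end{equation}
Moreover $n\le95$, and $n\le 90$ unless $\rho(M)=21$.
\end{thm}

In Section~\ref{sec:lagr} we write down $A_0$ in coordinates and we find an orbit of the alternating group $\fA_6$ in $Y_{A_0}[3]$ with at least $90$ elements. In Section~\ref{sec:example} we prove that $A_0$ contains no decomposable vector. The elements of $\Theta_{A_0}$ are pairwise incident planes in $\PP(V)$, and the last step of the proof is O'Grady's bound~\cite{ogplanes} for finite families of such planes. All computations in these two sections can be done by hand. The upper bounds are proved in Section~\ref{sec:upper}. The main observation is the following: if $b_2(M)=23$, the classes of lines in pairwise disjoint planes are \emph{equiangular} for the Beauville--Bogomolov form, with angle $\arccos(1/5)$.

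Some comments on earlier work. The last step of the upper bound is the theorem that $\RR^{20}$ contains at most $90$ equiangular lines. It is proved, with computer assistance, in a recent preprint of Djaljapayan, Liao and Yu~\cite{dly}. With the published result of Greaves, Syatriadi and Yatsyna~\cite{gsy} in its place, our proof bounds the number of singular points by $94$. The cohomology class of a plane in a $4$-fold of $K3^{[2]}$-type was computed by Hassett and Tschinkel~\cite{ht}. Inequality~\eqref{euler} is an analogue of Miyaoka's bound~\cite{miyaoka} for disjoint rational curves on a surface. The result closest to Theorem~\ref{thm:main} that we know of is due to Fu and Menet~\cite{fumenet}: a primitively symplectic $4$-fold with isolated \emph{quotient} singularities has at most $91$ singular points. Such singularities have no crepant resolution, so the two theorems concern different varieties. Related counts have been obtained by lattice theory for tritangents of plane sextics~\cite{degtyarev} and for planes in cubic $4$-folds~\cite{dio}. Finite groups have been used to construct smooth double EPW-sextics, see for example~\cite{bw}.

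We leave two questions open. We do not know whether $A_0$ is the only Lagrangian, up to isomorphism, which attains the maximum in Corollary~\ref{crl:epw}. We also do not know whether a hyperk\"ahler $4$-fold of Picard number $21$ can contain between $91$ and $95$ pairwise disjoint planes; by Theorem~\ref{thm:main} they could not be the exceptional locus of a morphism to a normal projective variety.

\vskip 2mm
\noindent
{\bf Notation and conventions.}
The ground field is $\CC$. A hyperk\"ahler (HK) manifold is a simply connected compact K\"ahler manifold whose space of holomorphic $2$-forms is spanned by a symplectic form. The Picard number is denoted by $\rho$ and the topological Euler characteristic by $\chi$. We identify $\Sym^3U^{\vee}$ with the dual of $\Sym^3U$ by the rule $\la\xi^3,u^3\ra=\xi(u)^3$, and $\det(x,y,z)=1$. Recall that $r^2=-15$.

\section{A Lagrangian attached to Wiman's sextic}\label{sec:lagr}

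Let $G\subset\PGL(U)$ be the group of projectivities which preserve $\Phi$ up to a scalar. The next result is classical. We include a proof because we depend on the exact coefficients in~\eqref{wiman}.

\begin{clm}\label{clm:group}
The group $G$ is isomorphic to $\fA_6$, and its inverse image in $\SL(U)$ fixes $\Phi$.
\end{clm}

\begin{proof}
Let $\epsilon:=-3(5+r)/4$ and choose $\delta$ with $\delta^2=\epsilon/30$. Then $\delta^4=(1+r)/160$ and $\delta^6=(5-3r)/3200$. The substitution $\alpha=t_1$, $\beta=\delta(t_2+it_3)$, $\gamma=\delta(t_2-it_3)$ turns~\eqref{wiman} into
\[
\Psi(t_1,t_2,t_3)=\sum_a t_a^6+\epsilon\sum_{a\ne b}t_a^4t_b^2+3(5-r)\,t_1^2t_2^2t_3^2.
\]
Let $\zeta:=e^{2\pi i/3}$, $\tau:=(1+\sqrt5)/2$ and $\nu:=3(3-r)/4$. We have $\zeta^2\epsilon=3-\nu\tau$, $\zeta\epsilon=3+\nu/\tau$ and $3(5-r)=6+4\nu$. Therefore
\[
\Psi(t_1,\zeta t_2,\zeta^2t_3)=(t_1^2+t_2^2+t_3^2)^3+\nu\tau^{-3}(\tau^2t_1^2-t_2^2)(\tau^2t_2^2-t_3^2)(\tau^2t_3^2-t_1^2).
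\]
The six linear factors of the second summand define the planes orthogonal to the six vertex axes of a regular icosahedron. Hence $G$ contains the icosahedral group $\fA_5$. As a representation of $\fA_5$ the Lie algebra $\mathfrak{sl}_3$ is the sum of $\mathfrak{so}_3$ and of an irreducible $5$-dimensional summand which is not a subalgebra. Thus the Lie algebra of $G$ is zero or contains $\mathfrak{so}_3$. The second case is excluded because $\nu\ne0$, so $G$ is finite.

The group $G$ also contains the element $\mathrm{diag}(1,i,-i)$ of order $4$, written in the basis $x,y,z$. So it is a finite primitive group which strictly contains $\fA_5$. The finite primitive subgroups of $\PGL_3(\CC)$ have order $36$, $60$, $72$, $168$, $216$ or $360$, and those of order $360$ are isomorphic to $\fA_6$, see~\cite{blichfeldt}. This gives the first statement. The inverse image of $G$ in $\SL(U)$ acts on $\Phi$ by a character which is trivial on the scalars. Since $\fA_6$ is perfect, the character is trivial.
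\end{proof}

We will work in the basis
\[
e_1=x^2,\quad e_2=y^2,\quad e_3=z^2,\quad e_4=yz,\quad e_5=zx,\quad e_6=xy
\]
of $V$, and we abbreviate $e_{ab}=e_a\wedge e_b$, $e_{abc}=e_a\wedge e_b\wedge e_c$. The symplectic form $(\,,)$ on $\bw3V$ is the coefficient of $e_1\wedge\dots\wedge e_6$ in the wedge product. Expand $j(u^3)$ and $k(\xi^3)$ as cubic polynomials in the coordinates of $u$ and of $\xi$. Let $J_\mu$ and $K_\mu$ be the coefficients of the monomial with exponent $\mu=(\mu_1,\mu_2,\mu_3)$. They are read off from~\eqref{jk}; for $k$ one may take $u_1=x-\xi_1z$, $u_2=y-\xi_2z$ and $\xi_3=1$.
\[
\begin{array}{ccc@{\qquad}ccc}
\toprule
\mu&J_\mu&K_\mu&\mu&J_\mu&K_\mu\\
\midrule
300&-e_{156}&-e_{234}&111&e_{123}+2e_{456}&-e_{123}+4e_{456}\\
120&e_{124}+e_{256}&-e_{134}-2e_{356}&102&-e_{134}+e_{356}&e_{124}-2e_{256}\\
210&e_{125}-e_{146}&e_{235}+2e_{346}&201&e_{145}-e_{136}&e_{236}-2e_{245}\\
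021&e_{236}+e_{245}&-e_{136}-2e_{145}&012&e_{235}-e_{346}&e_{125}+2e_{146}\\
003&-e_{345}&-e_{126}&030&e_{246}&e_{135}\\
\bottomrule
\end{array}
\]

\begin{clm}\label{clm:lagr}
The subspace $A_0$ is Lagrangian and $G$-invariant.
\end{clm}

\begin{proof}
Any two of the subspaces $u\cdot U\subset V$ have non-zero intersection, and so do any two of the subspaces $\Sym^2(\ker\xi)$. Hence the images of $j$ and of $k$ are isotropic. The function $(j(u^3),k(\xi^3))$ is an $\SL(U)$-invariant of bidegree $(3,3)$, so it is a multiple of $\xi(u)^3$. Since $(J_{300},K_{300})=1$ it equals $\xi(u)^3$. Thus $j$ and $k$ are injective with complementary images, and $\dim A_0=10$. Finally
\[
(w(g),w(g'))=40\,m(gg')-40\,m(g'g)=0.
\]
Invariance follows from Claim~\ref{clm:group}.
\end{proof}

\begin{rmk}
The images of $j$ and $k$ are the two well-known Lagrangians attached to the Veronese surface. They are spanned by its tangent planes and by the planes of its conics, see~\cite{ogmoduli}.
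\end{rmk}

The two commuting involutions
\[
\iota_1\colon(x,y,z)\mapsto(x,-y,-z),\qquad \iota_2\colon(x,y,z)\mapsto(-x,z,y)
\]
belong to $\SL(U)$ and fix $\Phi$. The eigenspaces of $\iota_1$ on $V$ are
\[
V^+=\la e_1,e_2,e_3,e_4\ra,\qquad V^-=\la e_5,e_6\ra.
\]
The involution $\iota_2$ fixes $e_1$ and $e_4$, exchanges $e_2$ with $e_3$, and exchanges $e_5$ with $-e_6$. We denote its action on $\bw2V^+$ by a prime. As in Camere's study of symplectic involutions~\cite{camere}, we split $A_0$ into the eigenspaces of $\iota_1$:
\[
A_0=A^+\oplus A^-,\qquad A^+\subset (V^+\wedge e_{56})\oplus\bw3V^+,\qquad A^-\subset\bw2V^+\otimes V^-.
\]

\begin{prp}\label{prp:basis}
The following vectors form a basis of $A^+$:
\begin{equation}\label{even}
\begin{aligned}
a_1&=40e_{156}+4e_{456}-e_{123}-e_{234},&\qquad a_2&=20e_{456}+5e_{123}+e_{234},\\
a_3&=4e_{256}+3e_{124}+re_{134},& a_4&=4e_{356}-re_{124}-3e_{134}.
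\end{aligned}
\end{equation}
For $p=(p_1,p_2,p_3)\in\CC^3$ let
\begin{align*}
\varphi(p)&:=5(-3p_1+3p_2+4p_3)e_{12}+r(p_1-p_2)e_{13}-2p_1e_{24}-2rp_2e_{34},\\
\psi(p)&:=10(p_1-p_3)e_{14}+(p_1-5p_3)e_{23}.
\end{align*}
Then
\begin{equation}\label{odd}
A^-=\bigl\{(\varphi(p)+\psi(s)')\wedge e_5+(\psi(p)+\varphi(s)')\wedge e_6\ \big|\ p,s\in\CC^3\bigr\}.
\end{equation}
\end{prp}

\begin{proof}
Dividing the coefficients of~\eqref{wiman} by multinomial coefficients we get
\begin{gather*}
m(x^6)=m(x^4yz)=1,\qquad m(x^2y^2z^2)=-5/3,\qquad m(y^3z^3)=5,\\
m(x^2y^4)=m(x^2z^4)=r,\qquad m(y^5z)=m(yz^5)=5r,
\end{gather*}
and $m$ vanishes on all other monomials. Let $g_\mu=x^{\mu_1}y^{\mu_2}z^{\mu_3}$. By definition
\[
j(g_\mu)=\frac{\mu_1!\,\mu_2!\,\mu_3!}{6}\,J_\mu,\qquad k(\cat(g))=\sum_\mu m(gg_\mu)K_\mu.
\]
The table now gives
\begin{align*}
w(x^3)&=a_1,\qquad w(xyz)=-a_2,\\
w(xy^2)&=-10e_{256}-2re_{356}-15e_{124}-re_{134},\\
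w(xz^2)&=-2re_{256}-10e_{356}+re_{124}+15e_{134},\\
w(x^2y)&=-15e_{125}+re_{135}-2e_{245}+10e_{146}+e_{236},\\
w(y^2z)&=5e_{125}+5re_{135}-10e_{245}+10e_{146}-15e_{236},\\
w(z^3)&=5re_{125}+5e_{135}-2re_{245}+40e_{345}+10re_{146}+re_{236}.
\end{align*}
The first four vectors form a basis of $A^+$. Since $20a_3=w(rxz^2-5xy^2)$ and $20a_4=w(rxy^2-5xz^2)$, so do $a_1,\dots,a_4$. Next we have
\[
w\Bigl(p_1x^2y+\tfrac34p_2(r^{-1}z^3-x^2y)+\tfrac14p_3(y^2z-5x^2y)\Bigr)=\varphi(p)\wedge e_5+\psi(p)\wedge e_6.
\]
This describes $w(\la x^2y,y^2z,z^3\ra)$. Applying $\iota_2$ we obtain $w(\la x^2z,yz^2,y^3\ra)$, and~\eqref{odd} follows.
\end{proof}

\begin{prp}\label{prp:orbit}
Let $\lambda$ be a root of
\begin{equation}\label{lambda}
r\lambda^2-6\lambda+r=0
\end{equation}
and let $v:=y^2+\lambda z^2=e_2+\lambda e_3$. Then the $G$-orbit of $[v]$ is contained in $Y_{A_0}[3]$ and has at least $90$ elements.
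\end{prp}

\begin{proof}
Equation~\eqref{lambda} can be written in each of the two forms
\[
r-3\lambda=\lambda(3-r\lambda),\qquad r(r-\lambda)=5\lambda(r+3\lambda).
\]
By the first one
\[
a_3+\lambda a_4=4v\wedge e_{56}+(3-r\lambda)\,e_1\wedge v\wedge e_4.
\]
By the second one, for $p=(r,\lambda,r)$ we have
\[
\varphi(p)\wedge e_5+\psi(p)\wedge e_6=5(r+3\lambda)\,e_1\wedge v\wedge e_5-2r\,v\wedge e_{45}-4r\,v\wedge e_{36}.
\]
These are two non-zero elements of $A_0$ divisible by $v$. The other root of~\eqref{lambda} is $\lambda^{-1}$, and $\iota_2(e_2+\lambda^{-1}e_3)=\lambda^{-1}v$. So we get a third one by writing the last formula for $\lambda^{-1}$ and applying $\iota_2$. The three elements involve disjoint sets of basis vectors $e_{abc}$, hence they are independent. Thus $[v]\in Y_{A_0}[3]$, and the same holds for its orbit by Claim~\ref{clm:lagr}.

The tensor $v$ has rank $2$ and support $\la y,z\ra$. An element $g\in G$ which fixes $[v]$ therefore preserves $\la y,z\ra$. It also preserves the orthogonal complement of $\la y,z\ra$ for an invariant Hermitian form, and this complement is the other eigenspace $\la x\ra$ of $\iota_1$. Hence $g$ commutes with $\iota_1$. The centralizer of an involution in $\fA_6$ has order $8$. In our case it contains $\iota_2$, which moves $[v]$ because $\lambda\ne\pm1$. So the stabilizer of $[v]$ has order at most $4$, and the orbit has at least $360/4=90$ elements.
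\end{proof}

\section{A double EPW-sextic with $90$ singular points}\label{sec:example}

In this section we show that $\Theta_{A_0}$ is empty. The action of $G$ will reduce the problem to the subspaces which are invariant under one involution, and we begin with those.

\begin{lmm}\label{lmm:free}
No involution of $G$ fixes a point of $\Theta_{A_0}$.
\end{lmm}

\begin{proof}
All involutions of $\fA_6$ are conjugate, so it suffices to treat $\iota_1$. Let $W\subset V$ be an $\iota_1$-invariant subspace of dimension $3$. A generator of $\bw3W$ belongs to $\bw3V^+$, or belongs to $V^+\wedge e_{56}$, or is the product of a decomposable element of $\bw2V^+$ and a vector of $V^-$. Inspection of~\eqref{even} shows that
\begin{equation}\label{graph}
\text{both projections $A^+\to V^+\wedge e_{56}$ and $A^+\to\bw3V^+$ are isomorphisms.}
\end{equation}
Hence the first two cases do not occur for $W\in\Theta_{A_0}$.

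In the third case write the generator as in~\eqref{odd}, and let $\omega:=\varphi(p)+\psi(s)'$. After applying $\iota_2$ if necessary, we may assume that $\omega\ne0$. Then
\[
\Pf(\omega):=\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}=0,
\]
and $\psi(p)+\varphi(s)'=t\omega$ for some $t\in\CC$. The last equation means that
\begin{equation}\label{proportional}
\varphi(s)'=t\,\varphi(p),\qquad \psi(p)=t\,\psi(s)'.
\end{equation}
If $t=0$ then $s=0$ and $p_1=p_3=0$. Thus $\Pf(\omega)=-30rp_2^2$, and we get $\omega=0$, a contradiction.

Suppose that $t\ne0$. The coefficients of $e_{34}$, $e_{24}$, $e_{12}$ and $e_{13}$ in the first equation of~\eqref{proportional} give successively
\[
s_1=trp_2,\qquad rs_2=tp_1,\qquad 10p_3=7p_1-15p_2,\qquad 10s_3=7s_1-15s_2.
\]
Let $c:=p_1+5p_2$ and $d:=p_1-3p_2$. Substituting we find
\begin{gather*}
\varphi(p)=-(p_1+15p_2)e_{12}+r(p_1-p_2)e_{13}-2p_1e_{24}-2rp_2e_{34},\\
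\psi(p)=3c\,e_{14}-\tfrac52d\,e_{23},\qquad \psi(s)'=-trd\,e_{14}+\tfrac12trc\,e_{23}.
\end{gather*}
The second equation of~\eqref{proportional} becomes $3c=-t^2rd$ and $5d=-t^2rc$. In particular $3c^2=5d^2$. Since $8(p_1^2+15p_2^2)=3c^2+5d^2$, we obtain
\[
\Pf(\omega)=2r(p_1^2+15p_2^2)-\tfrac12t^2r^2cd=\tfrac32rc^2+\tfrac32rc^2=3rc^2.
\]
Hence $c=d=0$, and then $p=s=0$. This contradicts $\omega\ne0$.
\end{proof}

\begin{lmm}\label{lmm:finite}
The set $\Theta_{A_0}$ is finite.
\end{lmm}

\begin{proof}
Let $W\in\Theta_{A_0}$ and let $a=a^++a^-$ be a generator of $\bw3W$, with $a^\pm\in A^\pm$. Both summands are non-zero by Lemma~\ref{lmm:free}. Write $a^+=v\wedge e_{56}+\eta$ with $v\in V^+$ and $\eta\in\bw3V^+$. By~\eqref{graph} both $v$ and $\eta$ are non-zero, and $v$ determines $a^+$. Thus we have a regular $\iota_2$-equivariant map
\[
f\colon\Theta_{A_0}\longrightarrow\PP(V^+),\qquad W\mapsto[v].
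\]
We claim that the fiber of $f$ through $W$ is $\{W,\iota_1W\}$.

Since $v\ne0$, the projection $W\to V^-$ is onto. Hence $a=v\wedge(e_5+v_5)\wedge(e_6+v_6)$ for suitable $v_5,v_6\in V^+$, and
\[
\eta=v\wedge v_5\wedge v_6,\qquad a^-=v\wedge v_5\wedge e_6-v\wedge v_6\wedge e_5.
\]
Let $\Pi:=\la v\wedge v_5,v\wedge v_6\ra$. This is a $2$-dimensional space of decomposable bivectors. It is the product of $v$ with the support of $\eta$, so it depends only on $[v]$. We have $a^-\in A^-\cap(\Pi\otimes V^-)$. Every $2$-dimensional subspace of $\Pi\otimes V^-$ contains a tensor of rank one, and such a tensor is a decomposable eigenvector of $\iota_1$. By Lemma~\ref{lmm:free} it follows that $A^-\cap(\Pi\otimes V^-)=\CC a^-$. Therefore the whole fiber of $f$ lies on the line joining $[a^+]$ and $[a^-]$. This line is not contained in $\Gr(3,V)$, because $a^+$ is not decomposable. Since the Grassmannian is an intersection of quadrics, it meets the line in at most two points. These are $W$ and $\iota_1W$, and the claim is proved.

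Now suppose that $\Theta_{A_0}$ is infinite. Then $f(\Theta_{A_0})$ is a closed subset of $\PP(V^+)$ of positive dimension. So it meets the plane $\PP\la e_1,e_2+e_3,e_4\ra$, which is fixed pointwise by $\iota_2$. If $f(W)$ lies in this plane then $\iota_2W\in\{W,\iota_1W\}$. Thus $W$ is fixed by one of the involutions $\iota_2$ and $\iota_1\iota_2$, contrary to Lemma~\ref{lmm:free}.
\end{proof}

We can now apply the following bound.

\begin{prp}[O'Grady, Section~4 of~\cite{ogplanes}]\label{prp:twenty}
If $A\subset\bw3V$ is Lagrangian and $\Theta_A$ is finite, then $\Theta_A$ has at most $20$ elements.
\end{prp}

\begin{crl}\label{crl:empty}
The set $\Theta_{A_0}$ is empty.
\end{crl}

\begin{proof}
By Lemma~\ref{lmm:free} the stabilizer in $G$ of a point of $\Theta_{A_0}$ has odd order. A subgroup of $\fA_6$ of odd order has at most $9$ elements, so every orbit in $\Theta_{A_0}$ has at least $40$ points. By Lemma~\ref{lmm:finite} and Proposition~\ref{prp:twenty} there is no such orbit.
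\end{proof}

It remains to pass to the double cover. We recall what we need about it.

\begin{prp}[O'Grady~\cite{ogdouble}]\label{prp:double}
Let $A\subset\bw3V$ be Lagrangian with $\Theta_A=\emptyset$. Then the following hold.
\begin{enumerate}
\item $Y_A$ is a sextic hypersurface, and $Y_A[3]$ is the finite set of its triple points.
\item $X_A$ is a normal projective $4$-fold with one singular point over each point of $Y_A[3]$, and no other singular point. It is obtained from a holomorphic symplectic manifold by contracting a plane to each singular point.
\item If $Y_A[3]$ is empty then $X_A$ is a HK manifold. Otherwise $X_A$ is birational to the Hilbert square of a $K3$ surface.
\end{enumerate}
\end{prp}

\begin{crl}\label{crl:lower}
If $\Theta_A=\emptyset$ then $X_A$ has a HK resolution. In particular $X_{A_0}$ has isolated singularities, a HK resolution, and at least $90$ singular points.
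\end{crl}

\begin{proof}
By Item~(2) the variety $X_A$ has terminal singularities and trivial canonical class. Let $M\to X_A$ be a small projective $\QQ$-factorialization~\cite{bchm}. By Item~(3), $M$ is a minimal model of a projective HK manifold. The two are connected by flops~\cite{kawamata}, and flops of $\QQ$-factorial terminal symplectic varieties preserve smoothness~\cite{namikawa}; see also Section~6 of~\cite{glr}. Hence $M$ is a HK manifold. The second statement follows from Proposition~\ref{prp:orbit} and Corollary~\ref{crl:empty}.
\end{proof}

\section{Upper bound}\label{sec:upper}

Let $M$ be a HK $4$-fold. We write $b=b_2(M)$, $\chi=\chi(M)$ and $H^i=H^i(M;\RR)$, and a dot denotes the intersection form on $H^4$. Let $q$ be the positive real multiple of the Beauville--Bogomolov form such that $\int_M\alpha^4=3q(\alpha)^2$. Its restriction to $H^{1,1}(M;\RR)$ has signature $(1,b-3)$. We will use the following known facts.
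\begin{enumerate}
\item[(a)] (Guan~\cite{guan}.) One has $\chi=48+12b-3b_3(M)$. Either $b\le8$, or else $b=23$, $b_3(M)=0$ and $b_4(M)=276$.
\item[(b)] (Hitchin--Sawon~\cite{hs}.) There is a constant $C>0$ such that $c_2\cdot\alpha^2=Cq(\alpha)$ for all $\alpha\in H^2$, and $5C^2=7\,c_2\cdot c_2-4\chi$.
\end{enumerate}
Riemann--Roch for the structure sheaf reads $3\,c_2\cdot c_2-\chi=2160$. Together with~(b) this gives
\begin{equation}\label{chern}
c_2\cdot c_2=720+\chi/3,\qquad C^2=1008-\chi/3.
\end{equation}

We identify $\Sym^2H^2$ with the space of $q$-self-adjoint endomorphisms of $H^2$, by sending $\alpha^2$ to $q(\alpha,\cdot\,)\alpha$. Let $I$ be the identity. Polarizing the definition of $q$ we get
\begin{equation}\label{fujiki}
S\cdot S'=\tr(S)\tr(S')+2\tr(S\circ S'),\qquad S,S'\in\Sym^2H^2.
\end{equation}
This form is non-degenerate. Hence $\Sym^2H^2$ embeds in $H^4$ and there is an orthogonal decomposition
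\[
H^4=\Sym^2H^2\oplus R.
\]
We write $\gamma=\ov\gamma+\gamma_R$ for the corresponding decomposition of a class $\gamma\in H^4$.

\begin{clm}\label{clm:positive}
The intersection form is positive definite on $R$. If $b=23$ then $R=0$.
\end{clm}

\begin{proof}
Let $\sigma$ be the symplectic form. Since $H^{4,0}=\CC\sigma^2$ and $H^{3,1}=\sigma H^{1,1}$, the classes in $R$ have type $(2,2)$. By Poincar\'e duality their product with any element of $H^2$ is zero, so they are primitive. Positivity follows from the Hodge--Riemann relations. If $b=23$ then $\dim\Sym^2H^2=276=b_4(M)$.
\end{proof}

By~\eqref{fujiki} we have $I\cdot\alpha^2=(b+2)q(\alpha)$ and $I\cdot I=b(b+2)$. Therefore
\begin{equation}\label{ctwo}
\ov{c}_2=\frac{C}{b+2}\,I,\qquad (c_2)_R\cdot(c_2)_R=c_2\cdot c_2-\frac{b}{b+2}\,C^2.
\end{equation}

Let $P\subset M$ be a plane; we use the same letter for its class in $H^4$. Since $P$ carries no non-zero holomorphic $2$-form it is Lagrangian, and its normal bundle is $\Omega^1_P$. It follows that
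\begin{equation}\label{plane}
P\cdot P=3,\qquad c_2\cdot P=2c_2(P)-c_1(P)^2=-3.
\end{equation}
The \emph{line class} of $P$ is the element $\ell\in H^2$ such that $q(\ell,\alpha)$ is the degree of $\alpha$ on a line of $P$. It belongs to $\NS(M)\otimes\RR$. For $4$-folds of $K3^{[2]}$-type the formula for $\ov P$ below is due to Hassett and Tschinkel~\cite{ht}.

\begin{lmm}\label{lmm:class}
Let $P,P'\subset M$ be planes with line classes $\ell,\ell'$. Then $I\cdot P=q(\ell)$ and
\begin{equation}\label{pairing}
\ov P=\frac12\Bigl(\ell^2-\frac{q(\ell)}{b+2}I\Bigr),\qquad
\ov P\cdot\ov{P'}=\frac12\Bigl(q(\ell,\ell')^2-\frac{q(\ell)q(\ell')}{b+2}\Bigr).
\end{equation}
\end{lmm}

\begin{proof}
We have $P\cdot\alpha^2=q(\ell,\alpha)^2$ for all $\alpha\in H^2$. Hence $\ov P\cdot S=\tr(\ell^2\circ S)$ for all $S\in\Sym^2H^2$, and in particular $I\cdot P=q(\ell)$. Comparing with~\eqref{fujiki} we get $\tr(\ov P)I+2\ov P=\ell^2$. Taking traces gives $\tr(\ov P)=q(\ell)/(b+2)$, whence the first formula. The second one is obtained by taking $S=\ov{P'}$.
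\end{proof}

\begin{crl}\label{crl:angle}
Suppose that $b=23$. If $P,P'\subset M$ are disjoint planes with line classes $\ell,\ell'$, then
\[
q(\ell)=q(\ell')=-\tfrac52,\qquad q(\ell,\ell')=\pm\tfrac12.
\]
\end{crl}

\begin{proof}
Here $R=0$, $\chi=324$ and $C=30$. Thus $-3=c_2\cdot P=\frac65q(\ell)$. Since $P\cdot P'=0$, Formula~\eqref{pairing} gives $q(\ell,\ell')^2=q(\ell)q(\ell')/25=1/4$.
\end{proof}

From now on $P_1,\dots,P_n\subset M$ are pairwise disjoint planes, $n\ge 1$, with line classes $\ell_1,\dots,\ell_n$. Let $\Gamma$ be the $n\times n$ matrix with entries $q(\ell_i,\ell_j)$. It has at most one positive eigenvalue and at most $b-3$ negative eigenvalues, counted with multiplicity.

\begin{prp}\label{prp:euler}
Inequality~\eqref{euler} holds. In particular $n\le64$ if $b\ne23$.
\end{prp}

\begin{proof}
Let $Z:=P_1+\dots+P_n$, let $T:=-\tr\Gamma$ and let $T_+:=\max(T,0)$. By~\eqref{plane} and Lemma~\ref{lmm:class},
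\[
Z\cdot Z=3n,\qquad c_2\cdot Z=-3n,\qquad I\cdot Z=-T,\qquad
2\,\ov Z\cdot\ov Z=\tr(\Gamma^2)-\frac{T^2}{b+2}.
\]
If $T\le0$ then $\tr(\Gamma^2)\ge T^2$, because $\Gamma$ has at most one positive eigenvalue. If $T>0$ then the sum of the negative eigenvalues is at most $-T$, so $b>3$ and $\tr(\Gamma^2)\ge T^2/(b-3)$. In both cases
\begin{equation}\label{trace}
\ov Z\cdot\ov Z\ge0,\qquad T_+^2\le\tfrac25(b-3)(b+2)\,\ov Z\cdot\ov Z.
\end{equation}
Let $\|\cdot\|$ be the Euclidean norm on $R$ given by Claim~\ref{clm:positive}. By~\eqref{ctwo},
\[
3n=\frac{CT}{b+2}-(c_2)_R\cdot Z_R\le\frac{CT_+}{b+2}+\|(c_2)_R\|\,\|Z_R\|.
\]
We apply~\eqref{trace} and the Cauchy--Schwarz inequality, and then~\eqref{ctwo} again:
\[
9n^2\le\Bigl(\frac{2(b-3)}{5(b+2)}C^2+\|(c_2)_R\|^2\Bigr)\bigl(\ov Z\cdot\ov Z+\|Z_R\|^2\bigr)
=3n\Bigl(c_2\cdot c_2-\frac35C^2\Bigr).
\]
By~\eqref{chern} the last bracket equals $\frac{8}{15}(216+\chi)$, which proves~\eqref{euler}. If $b\ne23$ then $\chi\le144$ by~(a), and we get $n\le64$.
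\end{proof}

For $b=23$ the right-hand side of~\eqref{euler} is $96$. To do better we use equiangular lines. A set of lines through the origin of a Euclidean space is \emph{equiangular} if the angle between two distinct lines of the set is always the same.

\begin{thm}[Djaljapayan--Liao--Yu, Theorem~1.1 of~\cite{dly}]\label{thm:lines}
An equiangular set of lines has at most $90$ elements in $\RR^{20}$, and at most $72$ elements in $\RR^{19}$.
\end{thm}

The statement for $\RR^{19}$ was proved independently by Greaves, Phan and Zhu~\cite{gpz}.

\begin{prp}\label{prp:cases}
Suppose that $b=23$, and let $d\le20$ be the number of negative eigenvalues of $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ has no positive eigenvalue then $n\le90$, and $n\le72$ if $d\le19$.
\item If $\Gamma$ has a positive eigenvalue then $n\le95$, and $n\le75$ if $d\le19$.
\end{enumerate}
\end{prp}

\begin{proof}
(1): The matrix $-\Gamma$ is the Gram matrix of $n$ vectors in the Euclidean space $\RR^d$. By Corollary~\ref{crl:angle} they span $n$ distinct lines, any two of which make the angle $\arccos(1/5)$. Now apply Theorem~\ref{thm:lines}.

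(2): We argue as in the proof of the relative bound for equiangular lines~\cite{ls}. By Corollary~\ref{crl:angle} we have $\tr\Gamma=-5n/2$ and $\tr(\Gamma^2)=n(n+24)/4$. The sum of the negative eigenvalues is less than $-5n/2$, so $n(n+24)>25n^2/d$. This means that $n<24d/(25-d)$. The right-hand side is $96$ for $d=20$ and at most $76$ for $d\le19$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Inequality~\eqref{euler} and the bound $n\le95$ are contained in Propositions~\ref{prp:euler} and~\ref{prp:cases}. If $n>90$, the same propositions show that $b=23$ and that $\Gamma$ has one positive and $20$ negative eigenvalues. Then the line classes span a subspace of $\NS(M)\otimes\RR$ of dimension $21=h^{1,1}(M)$, and $\rho(M)=21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{crl:epw}]
Let $\pi\colon M\to X$ be a HK resolution and let $n$ be the number of singular points of $X$. Since $K_M$ is trivial, $\pi$ is crepant, hence an isomorphism over the smooth locus of $X$. A symplectic resolution is semismall (Lemma~2.11 of~\cite{kaledin}), so the fibers over the singular points have dimension at most $2$ and $\pi$ is small. By Wierzba and Wi\'sniewski (Theorem~1.1 of~\cite{ww}), near each non-trivial fiber a small projective contraction of a smooth symplectic $4$-fold is analytically isomorphic to the contraction of the zero section of the cotangent bundle of $\PP^2$. Thus the fibers over the singular points are $n$ pairwise disjoint planes.

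Suppose that $n>64$. Then $b=23$ by Proposition~\ref{prp:euler}. The line classes $\ell_1,\dots,\ell_n$ are $q$-orthogonal to $\pi^*\NS(X)$. The pull-back of an ample class is nef and big, so $q$ is positive on it. Hence $\ell_1,\dots,\ell_n$ span a negative definite subspace, and $n\le90$ by Item~(1) of Proposition~\ref{prp:cases}. If $n>72$ this subspace has dimension $20$. Then $20+\rho(X)\le\rho(M)\le21$, so $\rho(M)=21$ and $\rho(X)=1$.

By Corollary~\ref{crl:lower} the upper bound applies to every $X_A$ with $\Theta_A=\emptyset$. So $Y_A$ has at most $90$ triple points, by Proposition~\ref{prp:double}. By Claim~\ref{clm:lagr} and Corollaries~\ref{crl:empty} and~\ref{crl:lower}, equality holds for $A_0$.
\end{proof}

\begin{rmk}
It follows that $Y_{A_0}[3]$ is exactly the $\fA_6$-orbit of the point $[r\,y^2+(3+2\sqrt6)\,z^2]$. Moreover a HK resolution of $X_{A_0}$ has Picard number $21$, and the line classes of its exceptional planes give an equiangular set of lines in $\RR^{20}$ of the largest possible size.
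\end{rmk}

\end{document}
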